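\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\def\Spec{\operatorname{Spec}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Cone{\operatorname{Cone}}
\def\hocolim{\operatorname{hocolim}}
\def\CH{\mathrm{CH}}
\def\Gr{\mathrm{Gr}}
\def\DM{\mathrm{DM}}
\def\MHM{\mathrm{MHM}}
\def\MM{\underline{\mathrm{M}}}
\def\cM{\mathcal{M}}
\def\cF{\mathcal{F}}
\def\prim{\mathrm{prim}}
\def\A{\mathbf{A}}
\def\P{\mathbf{P}}
\def\C{\mathbf{C}}
\def\Q{\mathbf{Q}}
\def\Qb{\bar{\mathbf{Q}}}
\def\ve{\varepsilon}
\def\lra{\longrightarrow}
\def\ot{\otimes}
\def\tw#1{\langle #1\rangle}

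\begin{document}

\title{Cubic hypersurfaces and higher Abel-Jacobi maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the higher Chow groups of an arbitrary complex variety embed
in those of a nonsingular cubic hypersurface, in such a way that a single
higher Abel-Jacobi map of the cubic detects the whole arithmetic Hodge
class of a cycle. Hence Asakura's injectivity conjecture for cubic
hypersurfaces is equivalent to the same conjecture for all varieties,
including open and singular ones. With no further hypothesis, the cubic
case implies the existence of the abelian category of mixed motives and
the Bloch-Beilinson formula.
\end{abstract}

\maketitle

\section{Introduction}
Since Mumford's work on $0$-cycles (\cite{mumford}) it has been known that
the classical Abel-Jacobi map sees only a small part of a Chow group.
According to Bloch and Beilinson, the rest should be explained by an
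abelian category $\cM$ of mixed motives. The higher Chow groups of a
nonsingular projective variety $X$ over $\C$ should carry a finite
filtration $F_{\cM}$ with
\begin{equation}\label{BB}
\Gr^{\nu}_{F_{\cM}}\CH^r(X,m)=\Ext^{\nu}_{\cM}(\Q(0),h^{2r-m-\nu}(X)(r)).
\end{equation}

Asakura \cite{As1} and M.~Saito \cite{Sa2} constructed a substitute for
$\cM$, the category $\MM(\C)$ of arithmetic Hodge structures. (A similar
notion is due to Green and Griffiths.) The main theorem of \cite{As1}
provides, for nonsingular projective $X$, a filtration $F^{\bullet}$ and
injective {\it higher Abel-Jacobi maps}
$$
\rho^{\nu}_X:\Gr^{\nu}_F\CH^r(X,m)\lra
\Ext^{\nu}_{\MM(\C)}(\Q(0),H^{2r-m-\nu}(X)(r)).
$$
It states that $F^{\bullet}$ becomes stationary at $F^{r+1}$, and that the
maps $\rho_X^{\nu}$ can be nonzero for $\nu\geq2$. It also states that if
$F^{r+1}\CH^r(X,m)=0$ for all $X$ and $r$, then $F^{\bullet}$ agrees with
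the conjectural filtration $F_{\cM}^{\bullet}$. This vanishing is
Conjecture 4.8 of \cite{As1}.

\medskip

Our aim is to show that this theory, even when extended to open and
singular varieties, is controlled by nonsingular cubic hypersurfaces. The
definition of $F^{\bullet}$ makes sense for any variety
(\S\ref{filtration}). We write $F^{\infty}=\bigcap_{\nu}F^{\nu}$; it is the
kernel of the cycle map. We prove the following.

\begin{theorem}\label{main}
\begin{enumerate}
\item\label{m1}
Let $X$ be any variety over $\C$. There are a nonsingular cubic
hypersurface $Y\subset\P^{N+1}_{\C}$, an integer $e$ and injective maps
$$
\iota:\CH_j(X,m)\lra \CH_{j+e}(Y,m)\qquad(\text{all }j,m),
$$
induced by a field embedding $\C\to\C$ over $\Qb$ followed by a morphism
of motives, with the following property. Put $s=N-j-e$ and $\nu=2s-m-N$.
Then the image of $\iota$ lies in $F^{\nu}$, and $\rho^{\nu}_Y\circ\iota$
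induces an injective map
$$
\CH_j(X,m)/F^{\infty}\lra \Ext^{\nu}_{\MM(\C)}(\Q(0),H^N(Y)(s)).
$$
\item\label{m2}
For each $m\geq0$ the following conditions are equivalent.
\begin{enumerate}
\item $F^{r+1}\CH^r(Y,m)=0$ for all $r$ and all nonsingular cubic
hypersurfaces $Y$ over $\C$.
\item $F^{r+1}\CH^r(X,m)=0$ for all $r$ and all nonsingular projective
varieties $X$ over $\C$.
\item $F^{\infty}\CH_j(X,m')=0$ for all $j$, all $m'\leq m$ and all
varieties $X$ over $\C$.
\item $F^2\CH^r(U,m)=0$ for all $r$ and all nonsingular affine varieties
$U$ over $\Qb$.
\end{enumerate}
\item\label{m3}
If {\rm(a)} holds for $m=0$, then the standard conjectures hold over
$\C$, and $F^{\bullet}$ is the Bloch-Beilinson filtration on the Chow
groups of nonsingular projective varieties.
\item\label{m4}
If {\rm(a)} holds for all $m$, then Voevodsky's category of geometric
motives over $\C$ has a bounded $t$-structure for which the realization
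functor is $t$-exact. Its heart $\cM$ is Tannakian, and \eqref{BB} holds
with Yoneda extension groups. Moreover $F^{\bullet}=F^{\bullet}_{\cM}$ and
$F^{r+1}\CH^r(X,m)=0$ for every equidimensional variety $X$.
\end{enumerate}
\end{theorem}

Parts \eqref{m1} and \eqref{m2} depend on no conjecture. The degree $3$ in
\eqref{m1} cannot be lowered, because the Chow groups of a quadric are
finite-dimensional. Theorem \ref{general} below determines exactly which
motives admit such an embedding. In \eqref{m4}, the hypothesis of
\cite{As1} Theorem 1.1 (1) is imposed on cubics only, and the existence of
$\cM$ has become part of the conclusion. We do not prove the vanishing (a)
itself, which remains open.

\medskip

Here is the idea of the construction. We may suppose that $X$ is affine
and cut out by quadrics. We multiply a cycle on $X$ by a $0$-cycle $t-t'$
on a product of many generic elliptic curves. Nothing is lost, since a
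class in $K_2$ of each curve turns $t-t'$ into a Milnor symbol of
independent variables. The Cayley trick places the product in a singular
cubic, again without loss. If there are enough elliptic curves, the cycle
lies in a linear space of half the dimension of the cubic. The cubic can
then be smoothed while the cycle stays fixed.

\medskip

Let us indicate the relation to earlier work. The implication
(d)$\Rightarrow$(b) is due to M.~Saito (\cite{Sa2} Theorem 0.4 and \S5).
As far as we know, the passage from projective to open varieties in
questions of this kind has been made with the help of the Hodge conjecture
(cf.~\cite{dJL} \S4). Hanamura \cite{Ha} constructed the motivic
$t$-structure from the standard conjectures, Murre's conjectures and a
vanishing conjecture, and \S\ref{mixed} follows his strategy. Tubach
\cite{Tu} showed that a motivic $t$-structure over all fields of
characteristic $0$ identifies Voevodsky's category with the derived
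category of Nori motives; Lemma \ref{yoneda} is a direct proof of the
consequence that we need.

Several of our tools are borrowed. They are Bloch's use of generic points
(\cite{bloch}), the Cayley trick (cf.~\cite{ENS}), a $K_2$-class familiar
from Mahler measures (\cite{RV}), and two hypersurfaces of the kind used
for smooth models of motivic spheres (cf.~\cite{ADF}). Degenerations of
hypersurfaces were used by Ayoub \cite{Ay} to study Schur finiteness of
arbitrary motives.

\medskip

In \S2 we recall the formalism of motives and of arithmetic Hodge
structures. In \S3 we construct the cubic hypersurface. Theorem \ref{main}
is proved in \S4.

\par\vspace{0.25cm}
\noindent{\bf Notation and Conventions}\par
\vspace{0.15cm}
\begin{enumerate}
\item All fields have characteristic $0$, and $\Qb\subset\C$. A
{\it variety} is a reduced quasi-projective scheme over a field.
\item Chow groups and motives have $\Q$-coefficients. If $X$ is
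equidimensional, then $\CH^r(X,m)=\CH_{\dim X-r}(X,m)$.
\item We write $M\tw{e}=M(e)[2e]$.
\item An {\it affine bundle} is a torsor under a vector bundle. Every
variety is the base of an affine bundle whose total space is affine
(Jouanolou's device, \cite{Jo}).
\end{enumerate}

\section{Motives and arithmetic Hodge structures}
This section collects the known results that we use.

\subsection{Motives}
Let $\DM(S)$ be the triangulated category of rational motives over a
scheme $S$, with its six operations, and let $\DM_c(S)$ be the subcategory
of compact objects (\cite{CD}). Homotopy colimits are taken in the usual
enhancement. For a field $k$, $\DM_c(k)$ is Voevodsky's category of
geometric motives. It is rigid. As a thick subcategory it is generated by
the {\it Chow motives}, that is, the direct summands of the $M(X)\tw{e}$
with $X$ nonsingular projective.

For $p:X\to\Spec k$ separated of finite type we put $M(X)=p_!p^!\Q$,
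$M^c(X)=p_*p^!\Q$ and $h(X)=p_*\Q$. For $Z\subset X$ we write $M(X,Z)$ for
the cone of $M(Z)\to M(X)$. We use the following facts (\cite{Vo},
\cite{MVW}, \cite{CD}).
\begin{itemize}
\item $\CH_j(X,m)=\Hom(\Q\tw{j}[m],M^c(X))$, and the right hand side is
zero for $m<0$.
\item $M^c(X)=M(X)$ if $X$ is proper, and $M^c(X)=M(X)^{\vee}\tw{d}$ if
$X$ is nonsingular of pure dimension $d$. Both $M$ and $M^c$ take products
to tensor products.
\item For $Z\subset X$ closed there is a distinguished triangle
$$M^c(Z)\lra M^c(X)\lra M^c(X-Z)\overset{\partial}{\lra}M^c(Z)[1],$$
natural for proper morphisms.
\item An affine bundle $X'\to X$ of rank $e$ induces $M(X')\simeq M(X)$
and $M^c(X)\tw{e}\simeq M^c(X')$. The latter is compatible with closed
immersions into $X$.
\item $M$ satisfies the Mayer-Vietoris property for open covers, closed
covers and abstract blow-ups. For a nonsingular divisor $D$ in a
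nonsingular $X$ there is the Gysin isomorphism $M(X,X-D)\simeq M(D)\tw1$.
\end{itemize}

Following Bondarko \cite{Bo}, we say that $M\in\DM_c(k)$ {\it has weights
$\geq0$} if $\Hom(P,M[i])=0$ for all Chow motives $P$ and all $i>0$. This
property is stable under cones, direct summands, $[1]$ and $\tw{\pm1}$. By
the first two facts above, every $M^c(X)$ has weights $\geq0$. For any
$M\in\DM_c(k)$, the shift $M[m]$ has weights $\geq0$ for $m\gg0$.

\subsection{The realization functor}
For a variety $S$ over $\Qb$, let $\MHM(S)$ be the category of mixed Hodge
modules whose bifiltered $D$-module and polarizations are defined over
$\Qb$ (\cite{As1} \S2.4, \cite{Sa2} \S1). These categories have the six
operations, compatible with the underlying perverse sheaves. Pure objects
are semisimple and satisfy the decomposition theorem.

\begin{theorem}[Tubach \cite{Tu}]\label{real}
There are exact tensor functors $R:\DM_c(S)\to D^b(\MHM(S))$ which commute
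with the six operations.
\end{theorem}

In \cite{Tu} this is stated without the $\Qb$-structure. The proof there
is axiomatic, and its input is the six-functor formalism just recalled.
Namely, one shows that $D^b(\MHM(S))$ is the derived category of its
constructible heart. This lifts the operations to $\infty$-categories, and
the universal property of $\DM$ gives $R$. The compatibility with the six
operations is then \cite{CD} Theorem 4.4.25.

For a variety $X$ over a field $k\supset\Qb$, let $\MM(X)$ be the
inductive limit of the $\MHM(X_S)$ over the models $X_S\to S$ of $X$,
where $S$ is a nonsingular variety over $\Qb$ with $\Qb(S)\subset k$. Put
$\MM(k)=\MM(\Spec k)$. Since $\DM_c$ commutes with these limits
(\cite{CD} \S4.3), we obtain functors $R:\DM_c(X)\to D^b(\MM(X))$. They
commute with the six operations and with extensions of $k$. By \cite{Sa2}
Corollary 1.5,
\begin{equation}\label{cd}
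\Ext^{\nu}_{\MM(\Qb)}=0\qquad(\nu\geq2).
\end{equation}

\subsection{The filtration}\label{filtration}
For $M\in\DM_c(k)$ we put
$$
F^{\nu}\Hom(\Q,M)=\ker\bigl(\Hom(\Q,M)\lra\Hom(\Q(0),\tau_{>-\nu}RM)\bigr).
$$
As $RM$ is bounded, $F^{\infty}$ consists of the $z$ with $Rz=0$. Taking
$M=M^c(X)\tw{-j}[-m]$, we obtain a filtration on $\CH_j(X,m)$ for every
variety $X$ over $k$.

The cycle map of \cite{As1} Corollary 2.7 sends a cycle on
$X\times\Delta^m$ to its fundamental class relative to the faces. The same
recipe in $\DM$ is the identification of higher Chow groups with motivic
cohomology, and it involves only the six operations. So that cycle map is
$z\mapsto Rz$, up to sign, and for nonsingular projective $X$ over $\C$
our filtration is Asakura's. In that case \cite{As1} Theorem 1.1 (2)(e),
proved in \cite{As2} \S3.3, says that
\begin{equation}\label{stable}
F^{r+1}\CH^r(X,m)=F^{\infty}\CH^r(X,m).
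\end{equation}

\section{Embedding a motive in a cubic hypersurface}
In this section $k$ is any field of characteristic $0$.

\subsection{Split morphisms}
\begin{definition}
Let $K/k$ be a finitely generated extension, $\pi:\Spec K\to\Spec k$ the
projection, $M\in\DM_c(k)$ and $M'\in\DM_c(K)$. A morphism $u:M_K\to M'$
is {\it $k$-split} if its adjoint $M\to\pi_*M'$ has a left inverse in
$\DM(k)$.
\end{definition}

Two properties are immediate. If a composite $v\circ u$ is $k$-split, then
so is $u$. If $u:M_K\to M'$ is $k$-split and $v:M'_L\to M''$ is $K$-split,
then $v\circ u_L$ is $k$-split.

\begin{lemma}\label{spec}
Let $K=k(\ve)$ and $B=\Spec k[\ve]_{(\ve)}$.
\begin{enumerate}
\item For $M\in\DM_c(k)$, the product with the symbol
$\{\ve\}:M_K\to M_K(1)[1]$ is $k$-split.
\item Let $p:\mathcal Y\to B$ be projective, with generic fiber $Y$ and
special fiber $Y_0$. Let $Z$ be a projective variety over $k$ with a
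closed immersion $Z\times B\to\mathcal Y$ over $B$. Then $M(Z)\to M(Y_0)$
factors through the adjoint $M(Z)\to\pi_*M(Y)$ of $M(Z)_K\to M(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $i$ and $j$ be the inclusions of the closed and the generic point of
$B$, and $a:B\to\Spec k$ the projection. For $\cF\in\DM(B)$ put
$\cF_0=i^!\cF\tw1$. Applying $a_*$ to the boundary map
$j_*j^*\cF\to i_*i^!\cF[1]$, we obtain the second arrow in
$$
\mathrm{sp}_{\cF}:\pi_*j^*\cF\overset{\{\ve\}}{\lra}\pi_*j^*\cF(1)[1]\lra\cF_0.
$$
This morphism is natural in $\cF$. If $\cF=a^*M$, then $\cF_0=M$ by
purity. The composite of $\mathrm{sp}_{\cF}$ with the unit
$M\to\pi_*M_K$ is then $\pm1$, because $\ve$ has valuation $1$. This
proves (1).

For (2) take $\cF=p_*p^!\Q$. By base change, $j^*\cF=M(Y)$ and
$\cF_0=M(Y_0)$. The closed immersion gives a morphism $a^*M(Z)\to\cF$,
which induces the push-forward maps on the two fibers. The naturality of
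$\mathrm{sp}$ for this morphism is the assertion.
\end{proof}

\begin{lemma}\label{inj}
Suppose $k\supset\Qb$. Let $u:M_K\to M'$ be $k$-split, $L\supset K$ any
field and $A\in\DM_c(k)$. Then $u$ induces injective maps
$$
\Hom(A,M)\to\Hom(A_L,M'_L),\qquad \Hom(RA,RM)\to\Hom(RA_L,RM'_L).
$$
\end{lemma}
\begin{proof}
Let $K'/K$ be finitely generated. The identity of $M'_{K'}$ is $K$-split:
use Lemma \ref{spec} (1) for a simple transcendental extension and the
trace for a finite one. Hence $u_{K'}$ is $k$-split.

Take an element in the kernel of either map. It vanishes already over some
nonsingular variety $a:S\to\Spec k$, with function field $K'$ between $K$
and $L$, on which $u$ extends to a morphism $a^*M\to M'_S$. The adjoint of
$u_{K'}$ factors through $M\to a_*M'_S$. So the latter is a split
monomorphism in $\DM_c(k)$, and therefore $RM\to a_*RM'_S$ is one too. By
adjunction the element is zero.
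\end{proof}

\subsection{An elliptic curve}
Let $x,y$ be independent variables, $K=k(x,y)$ and
$\lambda=x+x^{-1}+y+y^{-1}$. Consider the affine curve
$$
E:\ \xi+\xi^{-1}+\eta+\eta^{-1}=\lambda
$$
in $\mathbf G_{m,K}^2$. In the coordinates $(\xi,\xi',\eta)$ it is the
closed subvariety of $\A^3$ given by the two quadrics $\xi\xi'=1$ and
$\eta(\lambda-\xi-\xi'-\eta)=1$. It contains the $K$-points $(x,y)$ and
$(y,x)$. For a rational point $t$ we write $[t]:\Q\to M^c(E)$ for its
class.

\begin{lemma}\label{beta}
There is a morphism $\beta:M^c(E)\to\Q(2)[2]$ such that
$\beta\circ[t]=\{\xi(t),\eta(t)\}$ for all $t\in E(K)$.
\end{lemma}
\begin{proof}
The closure $\bar E$ of $E$ in $\P^1\times\P^1$ is nonsingular, and
$\Sigma=\bar E-E$ is the set $\{0,\infty\}^2$. The involutions
$(\xi,\eta)\mapsto(\eta,\xi)$ and $(\xi,\eta)\mapsto(\xi^{-1},\eta)$
generate a group of order $8$ acting on $\bar E$. This group acts on the
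motivic cohomology class $\{\xi,\eta\}\in H^2(E,\Q(2))$ through the
character $\chi$ which is $-1$ on both involutions. Each point of $\Sigma$
is fixed by a conjugate of the first involution. Hence $\chi$ occurs in no
motivic cohomology group of $\Sigma$. The equivariant exact sequences
\begin{gather*}
H^2(\bar E,\Q(2))\lra H^2(E,\Q(2))\lra H^1(\Sigma,\Q(1)),\\
\Hom(M^c(E),\Q(2)[2])\lra H^2(\bar E,\Q(2))\lra H^2(\Sigma,\Q(2))
\end{gather*}
now show that $\{\xi,\eta\}:M(E)\to\Q(2)[2]$ factors through
$M(E)\to M^c(E)$.
\end{proof}

\subsection{Construction of the cubic}
Let $Y\subset\P^{N+1}$ be a nonsingular hypersurface. The composite
$$
M(Y)\lra M(\P^{N+1})\lra\bigoplus_{i=0}^{N}\Q\tw{i}
$$
has a section, given by linear sections of $Y$. We denote its kernel by
$M(Y)_{\prim}$.

\begin{prop}\label{cubic}
Let $U$ be an affine variety over $k$. There are a finitely generated
purely transcendental extension $K/k$, a nonsingular cubic hypersurface
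$Y$ over $K$, an integer $c$ and a $k$-split morphism
$$
\iota:M^c(U)_K\tw{c}\lra M(Y)_{\prim}.
$$
\end{prop}
\begin{proof}
After introducing new coordinates for monomials, we may assume that
$U\subset\A^a$ is defined by $c_0$ polynomials of degree $\leq2$. Put
$$
n=a+c_0+3,\qquad c=c_0+2n,\qquad k_1=k(x_1,y_1,\dots,x_n,y_n),
$$
and $M=M^c(U\times\A^c)=M^c(U)\tw{c}$. We work over $k_1$ in Steps 1--3.

\medskip
\noindent{\it Step 1.}
Let $E_i$ be the curve of \S3.2 attached to $(x_i,y_i)$, and let
$T=E_1\times\cdots\times E_n\subset\A^{3n}$. Let $t\in T$ be the point
with components $(x_i,y_i)$. Let $t'$ be obtained from $t$ by replacing
$(x_1,y_1)$ by $(y_1,x_1)$. By Lemma \ref{beta},
$$
(\beta_1\ot\cdots\ot\beta_n)\circ([t]-[t'])=2\{x_1,y_1,\dots,x_n,y_n\}.
$$
The product with this symbol is $k$-split on $M_{k_1}$, by Lemma
\ref{spec} (1) applied $2n$ times. Therefore, with $W=U\times T$, the
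morphism
\begin{equation}\label{diff}
1\ot([t]-[t']):M_{k_1}\lra M_{k_1}\ot M^c(T)=M^c(W\times\A^c)
\end{equation}
is $k$-split.

\medskip
\noindent{\it Step 2.}
The variety $W\subset\A^{a+3n}$ is defined by $c$ polynomials
$g_1,\dots,g_c$ of degree $\leq2$. Let $V\subset\A^{a+3n}\times\A^c$ be
the zero scheme of the cubic polynomial $f(w,s)=\sum_i s_ig_i(w)$. It
contains $W\times\A^c$. We claim that
\begin{equation}\label{cayley}
M^c(W\times\A^c)\lra M^c(V)\quad\text{is a split monomorphism.}
\end{equation}
Put $O=\A^{a+3n}-W$ and $V'=V\cap(O\times\A^c)$. We must show that
$\partial:M^c(V')\to M^c(W\times\A^c)[1]$ is zero. By naturality for the
closed immersion $V\subset\A^{a+3n+c}$, this map factors through the
push-forward $M^c(V')\to M^c(O\times\A^c)$. The map
$(w,s)\mapsto(w,f(w,s))$ is an affine bundle
$O\times\A^c\to O\times\A^1$, and $V'$ is the inverse image of
$O\times\{0\}$. So the push-forward is a twist of
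$$1\ot[0]:M^c(O)\lra M^c(O)\ot M^c(\A^1).$$
This is zero because $\CH_0(\A^1)=0$, and \eqref{cayley} follows.

\medskip
\noindent{\it Step 3.}
Put $N=a+3n+c-1$. Let $Y_0\subset\P^{N+1}$ be the cubic defined by the
homogenization $f_0$ of $f$, so that $V$ is its affine part. Let
$\ell\subset\A^{3n}$ be the line through $t$ and $t'$. Let
$Z\subset\Lambda$ be the closures in $\P^{N+1}$ of
$$
Z^{\circ}=U\times\{t,t'\}\times\A^c\ \subset\ \A^a\times\ell\times\A^c.
$$
Then $Z\subset Y_0$, $Z\cap V=Z^{\circ}$, and $\Lambda$ is a linear space
of dimension $a+c+1$.

Choose the affine coordinate $\theta$ on $\ell$ with $\theta(t)=1$ and
$\theta(t')=-1$. Let $\tau$ be the linear involution of $\Lambda$ which
changes the sign of $\theta$. It preserves $Z$ and exchanges the two
halves of $Z^{\circ}$. If $w_0$ is the homogenizing coordinate, then
$\theta^2=w_0^2$ on $Z$. Hence $\theta=0$ on $Z_{\infty}=Z-Z^{\circ}$, and
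$\tau$ is the identity on $Z_{\infty}$.

Let $t_*:M_{k_1}\to M^c(Z^{\circ})$ be induced by the inclusion of
$U\times\{t\}\times\A^c$, and put $\delta^{\circ}=(1-\tau_*)t_*$. The
boundary map $\partial:M^c(Z^{\circ})\to M(Z_{\infty})[1]$ satisfies
$\partial\tau_*=\partial$, so that $\partial\delta^{\circ}=0$. Thus
$\delta^{\circ}$ lifts to a morphism
$$\delta:M_{k_1}\lra M(Z).$$
Replacing $\delta$ by $(1-\tau_*)\delta/2$, we may assume
$\tau_*\delta=-\delta$. The composite
$$M_{k_1}\overset{\delta}{\lra}M(Z)\lra M(Y_0)\lra M^c(V)$$
is \eqref{diff} followed by \eqref{cayley}. It is therefore $k$-split, and
hence so is $M_{k_1}\to M(Y_0)$.

\medskip
\noindent{\it Step 4.}
Our choice of $n$ means that $N+2=2(\dim\Lambda+1)$. So there are
homogeneous coordinates $u_i,v_i$ ($0\leq i\leq\dim\Lambda$) in which
$\Lambda$ is given by the equations $u_i+v_i=0$. The nonsingular cubic
form $f_1=\sum_i(u_i^3+v_i^3)$ vanishes on $\Lambda$. Put $K=k_1(\ve)$ and
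$$
Y=\{f_0+\ve f_1=0\}\subset\P^{N+1}_K.
$$
This is the generic member of a pencil with a nonsingular member, so it is
nonsingular. Every member of the pencil contains $Z$. Define
$$\iota:M_K\overset{\delta}{\lra}M(Z)_K\lra M(Y).$$
By Lemma \ref{spec} (2) over $k_1$, the $k$-split morphism
$M_{k_1}\to M(Y_0)$ factors through the adjoint of $\iota$ for $K/k_1$.
Taking the direct image to $\Spec k$, we see that $\iota$ is $k$-split.

Finally, $\tau$ acts trivially on $M(\Lambda)$ and $\tau_*\delta=-\delta$.
So $\delta$ becomes zero in $M(\Lambda)$, and $\iota$ becomes zero in
$M(\P^{N+1})$. Therefore $\iota$ factors through $M(Y)_{\prim}$.
\end{proof}

\subsection{Arbitrary motives}
Proposition \ref{cubic} suffices for Theorem \ref{main} \eqref{m1} and
\eqref{m2}. For the other two parts we also have to embed cones of
correspondences.

\begin{prop}\label{model}
Suppose $M\in\DM_c(k)$ has weights $\geq0$. Then $M\tw{e}$ is a direct
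summand of $M^c(U)$ for some integer $e$ and some nonsingular affine
variety $U$.
\end{prop}
\begin{proof}
Call a motive $A$ {\it modelled} if some $A\tw{e}$ is a direct summand of
$M(U)$ for a connected nonsingular variety $U$. By Jouanolou's device, $U$
can then be taken affine. By duality it is enough to show that
$A=M^{\vee}$ is modelled.

\medskip
\noindent{\it Step 1. Some $A\tw{e}$ is a direct summand of $M(X)$, with
$X$ affine but possibly singular.}

The functor from the stable motivic homotopy category of $k$ to $\DM(k)$
preserves homotopy colimits. It is essentially surjective, because
$\DM(k)$ is a direct factor of the rationalization of that category
(\cite{CD} Theorem 16.2.13). A motivic spectrum is the homotopy colimit of
the desuspensions of its spaces $\mathcal X_e$. Since $A$ is compact, it
follows that some $A\tw{e}$ is a direct summand of the motive of a motivic
space $\mathcal X_e$. Any motivic space is a homotopy colimit of
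nonsingular affine varieties $V_i$. By subdivision we may take the index
category to be a partially ordered set $I$ (\cite{Lu} \S4.2.3). By
compactness again, $A\tw{e}$ is a direct summand of
$\hocolim_{i\in I}M(V_i)$ after replacing $I$ by a finite subset.

Choose closed immersions $V_i\subset\A^{n_i}$, and put
$$
Z_i=\Bigl\{(v_j)\in\prod_{j\in I}\A^{n_j}\ \Big|\ v_i\in V_i,\
\text{and $v_j$ is the image of $v_i$ for all }j>i\Bigr\}.
$$
Then $Z_i\subset Z_j$ for $i\leq j$. The projections $Z_i\to V_i$ are
trivial affine bundles, compatible with the transition maps. For a
nonempty chain $\sigma\subset I$, let $\Delta^{\sigma}$ be the
corresponding face of the algebraic simplex with vertex set $I$. Put
$$
X=\bigcup_{\sigma}Z_{\min\sigma}\times\Delta^{\sigma}.
$$
If we add these closed pieces in order of increasing length of $\sigma$,
each one is attached exactly along
$Z_{\min\sigma}\times\partial\Delta^{\sigma}$. Thus $X$ is the
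Bousfield-Kan construction on the diagram $(Z_i)$, carried out with
algebraic simplices. By homotopy invariance and Mayer-Vietoris for closed
covers, $M(X)\simeq\hocolim M(Z_i)\simeq\hocolim M(V_i)$.

\medskip
\noindent{\it Step 2. $A[-b]$ is modelled for some $b\geq0$.}

Embed $X'=X\amalg\Spec k$ as a proper closed subvariety of some $\A^d$.
Then $M(X)[1]\simeq M(\A^d,X')$. Take a log resolution $V\to\A^d$ of $X'$
which is an isomorphism outside $X'$. We get $M(X)[1]\simeq M(V,D)$, where
$D=D_1\cup\cdots\cup D_l$ is a union of $l\geq1$ nonsingular divisors
meeting transversally. We show by induction on $l\geq0$ that $M(V,D)[-l]$
is modelled for every such pair with $V$ connected and nonsingular. The
case $l=0$ is trivial.

Let $L$ be the total space of $\mathcal O(D_1)$ and $f$ its canonical
section. Put
$$
C=\{(u,v)\in L\times\A^1\mid uv=f\},
$$
with the projection $g:C\to V$. For $J\subset\{2,\dots,l\}$ put
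$D_J=\bigcap_{j\in J}D_j$ (with $D_{\emptyset}=V$) and $C_J=g^{-1}(D_J)$.
Local coordinates show that $C_J$ is nonsingular of codimension $|J|$ in
the connected variety $C$. The map $(g,v):C_J\to D_J\times\A^1$ is an
isomorphism where $v\neq0$. The equation $v=0$ defines a nonsingular
divisor on each side, namely $L|_{D_1\cap D_J}$ and $D_J$. The Gysin
isomorphism therefore gives
$$
\Cone\bigl(M(C_J)\to M(D_J)\bigr)\simeq M(D_J,D_1\cap D_J)\tw1.
$$
This is an equivalence of cubical diagrams in $J$, because the deformation
to the normal cone is functorial for transversal morphisms. Put
$D'=D_2\cup\cdots\cup D_l$. Taking total cofibers over $J$, we obtain
$$
\Cone\bigl(M(C,g^{-1}D')\to M(V,D')\bigr)\simeq M(V,D)\tw1.
$$
The map $g$ has the section $(u,v)=(f,1)$. Hence $M(V,D)\tw1[-1]$ is a
direct summand of $M(C,g^{-1}D')$, to which the induction hypothesis
applies.

\medskip
\noindent{\it Step 3. If $b>0$ and $A[-b]$ is modelled, then so is
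$A[1-b]$.}

Let $A\tw{e}[-b]\to M(U)$ be a split monomorphism. Choose a nonsingular
projective $\bar U\supset U$ such that $\bar U-U$ is the zero set of a
section $f$ of a line bundle $L$. Since $M$ has weights $\geq0$, we have
$$\Hom(A\tw{e}[-b],M(\bar U))=\Hom(M(\bar U)^{\vee}\tw{e},M[b])=0.$$
So our split monomorphism factors through $M(\bar U,U)[-1]$, and
$A\tw{e}[1-b]$ is a direct summand of $M(\bar U,U)$. Now put
$$
U'=\{(u,v)\in L^{-1}\times\A^1\mid fu=v(1-v)\}.
$$
The maps $w\mapsto(w(1-fw),fw)$ and $w\mapsto(w(1-fw),1-fw)$ are open
immersions $L^{-1}\to U'$ over $\bar U$. Their images are the complements
of $\{f=0,v=1\}$ and $\{f=0,v=0\}$. They cover $U'$ and meet in
$U\times\A^1$. Hence $U'$ is connected and nonsingular, and
Mayer-Vietoris gives $M(U')\simeq M(\bar U)\oplus M(\bar U,U)$. This
proves Step 3, and the proposition follows by descending induction on $b$.
\end{proof}

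\begin{theorem}\label{general}
A motive $M\in\DM_c(k)$ has weights $\geq0$ if and only if there are a
finitely generated purely transcendental extension $K/k$, a nonsingular
cubic hypersurface $Y$ over $K$, an integer $e$ and a $k$-split morphism
$M_K\tw{e}\to M(Y)_{\prim}$.
\end{theorem}
\begin{proof}
If $M$ has weights $\geq0$, combine Propositions \ref{model} and
\ref{cubic}. Conversely, such a morphism embeds $\Hom(P,M\tw{e}[i])$ in
$\Hom(P_K,M(Y)[i])$, which is zero when $P$ is a Chow motive and $i>0$.
\end{proof}

\section{Algebraic cycles and mixed motives}
We now prove Theorem \ref{main}. In this section $k$ denotes an
algebraically closed subfield of $\C$. Every finitely generated extension
$K$ of $k$ can be embedded in $\C$ over $\Qb$, since its transcendence
degree is at most that of $\C$.

\subsection{Higher Abel-Jacobi maps}
\begin{proof}[Proof of Theorem \ref{main} \eqref{m1}]
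Apply Theorem \ref{general} to $M^c(X)$ over $k=\C$. Regard $Y$ as a
complex cubic through an embedding $K\to\C$ over $\Qb$. By Lemma
\ref{inj}, the resulting maps $\iota:\CH_j(X,m)\to\CH_{j+e}(Y,m)$ are
injective, and $R(\iota z)=0$ if and only if $Rz=0$.

The weak Lefschetz theorem gives $RM(Y)_{\prim}=H^N(Y)_{\prim}(N)[N]$.
Therefore $R(\iota z)$ lies in the direct summand
$$
\Hom\bigl(\Q\tw{j+e}[m],RM(Y)_{\prim}\bigr)
=\Ext^{\nu}_{\MM(\C)}(\Q(0),H^N(Y)_{\prim}(s))
$$
of the target of the cycle map. This summand lies in the $\nu$-th step of
the Leray filtration, and it injects into the $\nu$-th graded quotient. So
$\iota z\in F^{\nu}$, and $\rho^{\nu}_Y(\iota z)=0$ if and only if $Rz=0$.
(For $\nu<0$ we read $\rho_Y^{\nu}=0$.)
\end{proof}

\begin{example}
Let $U$ be a point in Proposition \ref{cubic}, with $a=c_0=0$. Then $n=3$,
$c=6$ and $N=14$. The cycle $\iota(1)$ is the difference of two $6$-planes
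in a cubic $14$-fold, and $\rho_Y^2(\iota(1))\neq0$.
\end{example}

\subsection{The injectivity conjecture}
\begin{proof}[Proof of Theorem \ref{main} \eqref{m2}]
We add one more condition to the list:
\begin{enumerate}
\item[(e)] For every $k$ and every $M\in\DM_c(k)$ of weights $\geq0$, the
functor $R$ is injective on $\Hom(\Q[m],M)$.
\end{enumerate}

(a)$\Rightarrow$(e). Let $z:\Q[m]\to M$ satisfy $Rz=0$. Theorem
\ref{general} and Lemma \ref{inj} give an injection
$\iota:\Hom(\Q[m],M)\to\CH_e(Y,m)$ for a nonsingular complex cubic $Y$. By
functoriality $R(\iota z)=0$. So $\iota z=0$ by (a), and $z=0$.

(e)$\Rightarrow$(c). Take $M=M^c(X)\tw{-j}[m-m']$.

(c)$\Rightarrow$(b) follows from \eqref{stable}, and (b)$\Rightarrow$(a)
is trivial.

(e)$\Rightarrow$(d). Over $\Qb$ we have $F^2=F^{\infty}$ by \eqref{cd}.

(d)$\Rightarrow$(b). Let $z\in F^{r+1}\CH^r(X,m)$. Then $Rz=0$ by
\eqref{stable}. So $z$ extends to a class $z_S$ with $Rz_S=0$ on a model
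$X_S$ which is nonsingular over $\Qb$. Take an affine bundle $U\to X_S$
with $U$ affine. The pull-back of $z_S$ to $U$ is zero by (d). Hence
$z_S=0$ and $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \eqref{m3}]
We argue over any $k$. Let $X$ be nonsingular projective, and let
$z\in\CH^r(X)$ have a nonzero cohomology class. Regard $z$ as a morphism
$P\to\Q$, where $P=M(X)\tw{-r}$. The complex $RP$ is the direct sum of its
shifted cohomology objects, $H^0(RP)$ is semisimple, and
$H^0(RP)\to\Q(0)$ is surjective. So $Rz$ has a section, and $R$ kills the
canonical morphism $\Q\to\Cone(z)$.

Since $\Cone(z)$ has weights $\geq0$, this morphism is zero by (e) for
$m=0$. Thus $z$ has a section $\Q\to P$. This is a cycle $z'\in\CH_r(X)$
with $\deg(z\cdot z')=1$. Hence homological and numerical equivalence
agree on all nonsingular projective varieties over $k$. In characteristic
$0$ this implies the other standard conjectures, in particular the
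algebraicity of the K\"unneth components of the diagonal (\cite{Kl}
\S\S4--5).

The remaining axioms of a Bloch-Beilinson filtration (\cite{J2} Conjecture
2.1) are the vanishing (b) and the functorial properties proved in
\cite{As2} \S3.3. Such a filtration is unique by \cite{J2} \S5.
\end{proof}

\subsection{Mixed motives}\label{mixed}
In this subsection we assume (a) for all $m$. Every motive has weights
$\geq0$ after a shift. So (e) and rigidity show that
\begin{equation}\label{faithful}
R:\DM_c(k)\lra D^b(\MM(k))\quad\text{is faithful.}
\end{equation}

Let $X$ be nonsingular projective over $k$. A composite of $2\dim X+1$
endomorphisms of $Rh(X)$, each of which is zero on cohomology, is zero. By
\eqref{faithful}, the homologically trivial elements of $\End(h(X))$ thus
form a nilpotent ideal. The K\"unneth projectors are algebraic, so they
lift to orthogonal idempotents. We obtain
\begin{equation}\label{CK}
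h(X)=\bigoplus_qh^q(X)[-q],\qquad Rh^q(X)=H^q(X).
\end{equation}

\begin{lemma}\label{tstr}
There is a bounded $t$-structure on $\DM_c(k)$ for which $R$ is $t$-exact.
Its heart $\cM(k)$ consists of the $A$ with $RA\in\MM(k)$. The objects of
$\cM(k)$ have finite length, and the $h^q(X)(r)$ are semisimple.
\end{lemma}
\begin{proof}
Let $\mathcal S$ be the class of indecomposable direct summands of the
$h^q(X)(r)$. Each $h^q(X)(r)$ is a finite sum of such objects, because its
endomorphism algebra is finite-dimensional by \eqref{faithful}. Let
$S,S'\in\mathcal S$. By \eqref{faithful}, $\Hom(S,S'[i])=0$ for $i<0$.

We claim that a nonzero morphism $S\to S'$ is invertible. By
\eqref{faithful}, $RS$ and $RS'$ have the same weight $w$. So
$(S\oplus S')[-w]$ is a Chow motive. On its endomorphisms, rational,
homological and numerical equivalence agree. Hence $\End(S\oplus S')$ is
semisimple by Jannsen's theorem \cite{J1}, and the claim follows.

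Let $\mathcal T$ be the triangulated subcategory generated by
$\mathcal S$. Each of its objects is a successive extension of objects
$S_1[n_1],\dots,S_l[n_l]$ with $S_i\in\mathcal S$. If $n_i<n_{i+1}$, the
connecting morphism $S_{i+1}[n_{i+1}]\to S_i[n_i+1]$ is zero or
invertible. The two terms can then be interchanged or deleted. So we may
assume $n_1\geq\cdots\geq n_l$.

It follows that the extension closures of $\{S[n]\mid n\geq0\}$ and of
$\{S[n]\mid n\leq0\}$ form a bounded $t$-structure on $\mathcal T$. Its
heart is the extension closure of $\mathcal S$, and the objects of
$\mathcal S$ are simple in it. A triangulated category with a bounded
$t$-structure is idempotent complete (\cite{LC}). Therefore
$\mathcal T=\DM_c(k)$ by \eqref{CK}. The functor $R$ is $t$-exact by
construction. It kills no nonzero object, which gives the description of
the heart.
\end{proof}

\begin{lemma}\label{yoneda}
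For $A\in\cM(k)$, the natural map
$\Ext^{\nu}_{\cM(k)}(\Q,A)\to\Hom(\Q,A[\nu])$ is bijective.
\end{lemma}
\begin{proof}
Both sides are $\delta$-functors in $A$, and they agree for $\nu\leq1$. By
dimension shifting, it is enough to show that any $z:\Q\to A[\nu]$ with
$\nu\geq2$ is killed by a monomorphism $A\to A'$ in $\cM(k)$.

The pair $(A,z)$ comes from a pair $(A_S,z_S)$ over a connected
nonsingular variety $S$ over $\Qb$, through a dominant point
$\eta\in S(k)$. After shrinking $S$, the complex of sheaves underlying
$RA_S$ is a local system in degree $0$. Choose $s\in S(\Qb)$. Then
$s^*z_S=0$ by \eqref{cd} and \eqref{faithful}.

Take a connected nonsingular affine curve $a:C\to\Spec k$, a morphism
$C\to S_k$ and distinct points $p,q\in C(k)$ lying over $\eta$ and $s$.
Let $A_C$ be the pull-back of $A_S$, and put
$$
A'=\Cone\bigl(a_*A_C\lra p^*A_C\oplus q^*A_C\bigr),\qquad p^*A_C=A.
$$
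The Betti cohomology of $A'$ in degree $i$ is the relative cohomology
$H^{i+1}(C,\{p,q\})$ with coefficients in the local system. It vanishes
for $i\neq0$, because $C$ is a connected affine curve. So $A'\in\cM(k)$.
The map $A\to A'$ is a monomorphism, since a section of the local system
which vanishes at $q$ is zero. Finally $(z,0)$ is the restriction to
$\{p,q\}$ of the pull-back of $z_S$ to $C$. Hence $z$ becomes zero in
$\Hom(\Q,A'[\nu])$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \eqref{m4}]
Put $\cM=\cM(\C)$. By its description in Lemma \ref{tstr}, it is stable
under tensor products and duals. The Betti realization is an exact
faithful tensor functor on it. So $\cM$ is Tannakian.

The motivic filtration $F^{\nu}_{\cM}\Hom(\Q,M)$ is by definition the
kernel of the map to $\Hom(\Q,\tau_{>-\nu}M)$. It equals $F^{\nu}$,
because $R$ is faithful and $t$-exact. For nonsingular projective $X$,
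\eqref{CK} gives
\begin{equation}\label{gr}
\Gr_F^{\nu}\CH^r(X,m)=\Hom(\Q,h^{2r-m-\nu}(X)(r)[\nu]).
\end{equation}
Together with Lemma \ref{yoneda}, this is \eqref{BB}.

Finally let $X$ be any variety of pure dimension $d$. By localization and
resolution of singularities, $M^c(X)\tw{r-d}$ lies in the triangulated
category generated by the $h(X')\tw{r'}$ with $X'$ nonsingular projective
and $r'\leq r$. So every simple constituent of its cohomology objects is a
direct summand of some $h^q(X')(r')$ with $r'\leq r$. For $\nu>r$ we have
$\Hom(\Q,h^q(X')(r')[\nu])=0$, by \eqref{gr} and \eqref{stable}. It
follows that $F^{r+1}\CH^r(X,m)=0$.
\end{proof}

\subsection{}
Theorem \ref{general} shows that our method cannot lower $m$, since
$M^c(X)[-1]$ does not have weights $\geq0$ in general. We therefore end
with a question.

\begin{problem}
Does the condition (a) of Theorem \ref{main} for $m=0$ alone imply the
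existence of the $t$-structure of Theorem \ref{main} \eqref{m4}?
\end{problem}

\end{document}
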